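# Local averages of the hyperbolic circle problem: short arcs and congruence groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a finite volume Fuchsian group. Biró proved that the error term $O(X^{2/3})$ in the hyperbolic circle problem becomes $O(X^{5/8+\epsilon})$ when the centre is averaged against a fixed smooth function. We show, for every $\Gamma$, that the average over any single $C^2$ arc is already $O(X^{5/8})$. The arc may shrink to length $X^{-1/8+\epsilon}$ without loss, and a power saving persists down to length $X^{-1/3+\epsilon}$. For cocompact congruence groups we lower the exponent itself. We obtain the conjectured value $1/2+\epsilon$ for smooth weights of mean zero, over any totally real field, and $7/12+\epsilon$ for all smooth weights when the field is $\mathbf Q$.

## 1. Introduction

We denote by $\rho$ the hyperbolic distance on the upper half plane $H$, and by $d\mu=y^{-2}dxdy$ the hyperbolic measure. Let $\Gamma\subseteq G=PSL(2,\mathbf R)$ be a Fuchsian group with a fundamental domain $F$ of finite volume. For $X\ge3$ put
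$$N(z,w,X):=|\{\gamma\in\Gamma:\ 2\cosh\rho(z,\gamma w)\le X\}|.$$
Let $\{u_j\}$ be an orthonormal basis of the discrete spectrum of the Laplacian, with $\Delta u_j=s_j(s_j-1)u_j$ and $s_j=\frac12+it_j$. Here either $t_j\ge0$ or $\frac12<s_j\le1$. The main term and the error term of the problem are
$$M(z,w,X):=\sqrt\pi\sum_{s_j\in(1/2,1]}\frac{\Gamma(s_j-\frac12)}{\Gamma(s_j+1)}u_j(z)\overline{u_j(w)}X^{s_j},\qquad \mathcal E:=N-M.$$
Selberg's bound is $\mathcal E\ll X^{2/3}$, uniformly on compact sets ([I], Theorem 12.1). The conjectured exponent is $\frac12+\epsilon$.

More is known about the local average
$$\mathcal E_f(X):=\int_Ff(z)\mathcal E(z,z,X)\,d\mu_z,$$
where $f$ is smooth and compactly supported. Petridis and Risager [P-R] obtained $\mathcal E_f(X)\ll X^{7/12+\epsilon}$ for $PSL(2,\mathbf Z)$. Biró [B1] obtained $\mathcal E_f(X)\ll X^{5/8+\epsilon}$ for every $\Gamma$. Our first result shows that a one-dimensional average suffices, even a short one with a sharp cutoff, and it removes the $\epsilon$.

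**THEOREM 1.1.** *Let $\Gamma$ be any finite volume Fuchsian group, let $\Omega\subset H$ be compact, and let $c_0>0$. Let $0<L\le1$, and let $z,w:[0,L]\to\Omega$ be $C^2$ curves, parametrized by arc length, with geodesic curvature at most $c_0$ in absolute value. Then*
$$\frac1L\int_0^L\mathcal E(z(\tau),w(\tau),X)\,d\tau\ll_{\Gamma,\Omega,c_0}X^{5/8}+X^{3/5}L^{-1/5}\log^2X.\tag{1.1}$$

The case of main interest is $z(\tau)=w(\tau)$.

**COROLLARY 1.2.** *For every compactly supported $C^1$ function $f$ on $H$ we have*
$$\int_Hf(z)\mathcal E(z,z,X)\,d\mu_z\ll_{f,\Gamma}X^{5/8}.$$
*The mean of $\mathcal E(z,z,X)$ over any disc of radius $L\le1$ in $\Omega$ satisfies the bound (1.1).*

Now let $\mathcal O$ be a maximal order in a quaternion division algebra over a totally real field $\mathbf F$, split at exactly one real place. Let $\mathcal O^1$ be its group of elements of reduced norm $1$, and let $\mathcal O^1(q)=\mathcal O^1\cap(1+q\mathcal O)$. By a *cocompact congruence group over* $\mathbf F$ we mean the image in $G$ of a group lying between $\mathcal O^1(q)$ and $\mathcal O^1$ for some integer $q\ge1$.

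**THEOREM 1.3.** *Let $\Gamma$ be a cocompact congruence group over $\mathbf F$, let $f$ be a smooth $\Gamma$-invariant function on $H$, and let $\epsilon>0$.*

*(i) If $\int_Ff\,d\mu=0$, then $\mathcal E_f(X)\ll_{f,\Gamma,\epsilon}X^{1/2+\epsilon}$.*

*(ii) If $\mathbf F=\mathbf Q$, then $\mathcal E_f(X)\ll_{f,\Gamma,\epsilon}X^{7/12+\epsilon}$ for every $f$.*

**REMARK 1.1.** The bound (1.1) saves a power over Selberg's bound when $L\ge X^{-1/3+\epsilon}$. Moving along the arcs changes $\rho(z,\gamma w)$ by at most $2L$. So a bound $X^{2/3-\delta}$ for arcs of length $X^{-1/3-\delta}$ would already improve Selberg's bound pointwise.

We do not lower the exponent $5/8$ for a general group, and we do not lower $7/12$ for weights of nonzero mean. For cocompact $\Gamma$ and $f=1$ the local average is essentially a Riesz mean of order $\frac12$ of the counting function of closed geodesics. Under this relation $5/8$ corresponds to the exponent $3/4$ in the prime geodesic theorem, which has not been improved for general groups.

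**REMARK 1.2.** For $PSL(2,\mathbf Z)$, Biró [B2] bounded the local $L^2$-norm of $\mathcal E(z,z,X)$ by $X^{9/14+\epsilon}$. Chatzakos ([Ch], Section 6) averaged one of the two points over a closed geodesic, keeping the other fixed. That argument uses the smallness of the periods of $u_j$, which has no counterpart for $|u_j|^2$. The results of [C-D] and [V] for almost all pairs $(z,w)$ do not apply to the diagonal or to a given curve.

For maximal orders over $\mathbf Q$, Alsina and Chatzakos [A-C] adapted the methods of Petridis and Risager in their study of averages over CM points. For maximal orders Nelson [N] determined the quantum variance asymptotically. Theorem 1.3 allows every congruence subgroup, and our proof of the variance bound that it needs uses neither theta lifts nor triple product $L$-functions.

**REMARK 1.3.** As in [B1], we split the characteristic function of the circle into a smoothed part and a remainder, and treat the smoothed part spectrally. Biró estimates the remainder by a generalized trace formula. We integrate it by parts along the arc. This leaves the elements $\gamma$ for which $\rho(z(\tau),\gamma w(\tau))$ is nearly stationary, and we count them using automorphic forms of nonzero weight. The use of such expansions for the angles of lattice points goes back to Good [G].

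Theorem 1.3 follows the scheme of [P-R], which combines a quantum variance bound with a bound for a spectral exponential sum. For the modular group both are due to Luo and Sarnak [L-S]. We deduce the second from recent work of Acosta Reche. For the first we combine the Hecke relation behind the amplifier of Iwaniec and Sarnak [I-S] with the idea of conjugating an observable by averaging operators, as in Brooks, Le Masson and Lindenstrauss [B-L-L].

**REMARK 1.4.** Section 2 fixes notations and recalls standard facts. Section 3 contains the counting lemmas and the variance bound, and the theorems are deduced in Section 4. Auxiliary results on special functions and on automorphic functions are postponed to Sections 5 and 6.

## 2. Further notations

We write $X=2\cosh R$ and assume, as we may, that $X$ is large. Implied constants may depend on $\Gamma$, $\Omega$, $c_0$, $f$ and $\epsilon$. We put $u(z,w)=\sinh^2(\rho(z,w)/2)$, and $(\cdot,\cdot)$ is the inner product of $L^2(F)$. If $\Gamma$ is cocompact, we take $F$ bounded.

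Let $y_\Gamma(z)$ be the maximum of $1$ and the invariant height of $z$. If there is no cusp, put $y_\Gamma=1$. By [I], Proposition 7.2, for $U\ge1$ we have
$$\sum_{|t_j|\le U}|u_j(z)|^2+\sum_{\mathfrak a}\int_{-U}^U|E_{\mathfrak a}(z,\tfrac12+it)|^2dt\ll U^2+Uy_\Gamma(z).\tag{2.1}$$

**Smoothing.** Let $h_R$ be the Selberg transform of the characteristic function of $\rho\le R$. We have $h_R(t)\ll RX^{1/2}$ for real $t$, and
$$h_R(t)=2\sqrt{2\pi\sinh R}\;t^{-3/2}\cos\left(Rt-\tfrac{3\pi}4\right)+O(X^{1/2}t^{-5/2})\qquad(t\ge1),\tag{2.2}$$
$$h_R(t_j)=\sqrt\pi\,\frac{\Gamma(s_j-\frac12)}{\Gamma(s_j+1)}X^{s_j}+O(X^{1/2})\qquad(s_j>\tfrac12).$$
See [C], Lemma 2.4, and [I], Chapter 12.

Fix a smooth even function $\eta\ge0$ of integral $1$, supported in $[-1,1]$. For $T\ge1$ put
$$N^*(z,w):=\int\eta(\xi)N\big(z,w,2\cosh(R+\xi/T)\big)\,d\xi,\qquad h^*(t):=\int\eta(\xi)h_{R+\xi/T}(t)\,d\xi.$$
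Partial integration in $\xi$ gives, for every fixed $n$,
$$h^*(t)\ll X^{1/2}t^{-3/2}(1+t/T)^{-n}+X^{1/2}t^{-5/2}\qquad(t\ge1).\tag{2.3}$$
Since $\eta$ is even, the spectral expansion ([I], Theorem 7.4) gives for $z,w\in\Omega$
$$N^*-M=\sum_{t_j\ge0}h^*(t_j)u_j(z)\overline{u_j(w)}+(\text{Eisenstein part})+O(X^{1/2}+XT^{-2}).\tag{2.4}$$
By (2.1) and (2.3) it follows that
$$N^*-M\ll X^{1/2}T^{1/2}+X^{1/2}\log X+XT^{-2}.\tag{2.5}$$

**Angles.** Suppose that unit tangent vectors are given at $z,w\in\Omega$. For $\gamma\in\Gamma$ let $r=\rho(z,\gamma w)$. When $r>0$, let $\theta_1$ be the angle at $z$ from the given vector to the direction of $\gamma w$. Let $\theta_2$ be the angle at $\gamma w$ from the image of the given vector to the direction of $z$. Put
$$A=\left|\cos\frac{\theta_1+\theta_2}2\right|,\qquad B=\left|\cos\frac{\theta_1-\theta_2}2\right|,\qquad C=\max(A,B).$$
The addition formulas give
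$$|\cos\theta_1+\cos\theta_2|=2AB,\qquad|\sin\theta_1|,\,|\sin\theta_2|\le2C.\tag{2.6}$$
Let $\mathbf k(\theta)\in G$ be the rotation by $\theta$ about $i$, and let $\mathbf a(r)$ be the map $z\mapsto e^rz$. If $g_1,g_2\in G$ correspond to the two given vectors, then
$$g_1^{-1}\gamma g_2=\mathbf k(\theta_1)\mathbf a(r)\mathbf k(\pi-\theta_2).\tag{2.7}$$
A vector in a representation of $G$ has *weight* $m$ if $\mathbf k(\theta)$ multiplies it by $e^{im\theta}$.

**Hecke operators.** Let $\Gamma$ be a cocompact congruence group. We may assume that $q\ge3$ and that every finite ramified prime divides $q$. We regard $\Lambda=\mathcal O^1(q)$ as a subgroup of $\Gamma$.

The prime ideals of $\mathbf F$ with a totally positive generator $\varpi\equiv1\pmod q$ have positive density. Fix such a generator for each of them, and write $p$ for its absolute norm. We use the following standard consequences of strong approximation and of the tree at $\varpi$ (see [Vo], Chapters 23 and 28).

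The elements of $1+q\mathcal O$ of reduced norm $\varpi$ form $p+1$ cosets $\Lambda\alpha$. Fix representatives, and put
$$S_\varpi\phi(z):=\frac1{p+1}\sum_\alpha\phi(\alpha z).$$
These operators are self-adjoint, and they commute with each other, with $\Delta$ and with $\mathcal O^1$. We therefore choose the $u_j$ to be joint eigenfunctions. For each representative $\alpha_1$ there is exactly one representative $\alpha_2$ with $\alpha_2\alpha_1\in\varpi\Lambda$. The other $p(p+1)$ products $\alpha_2\alpha_1$ are not divisible by $\varpi$, and they lie in distinct cosets. We call them *primitive*.

By the Jacquet–Langlands correspondence [J-L] and the Gelbart–Jacquet bound towards the Ramanujan conjecture [G-J],
$$\|S_\varpi\phi\|_2\ll p^{-1/4}\|\phi\|_2\quad\text{if }\int_F\phi\,d\mu=0.\tag{2.8}$$

## 3. Basic lemmas

In the first two lemmas $\Gamma$ is arbitrary, and the estimates are uniform in $z,w\in\Omega$ and in the tangent vectors.

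**LEMMA 3.1.** *Let $0<\delta\le\frac12$ and $0<a,b\le1$, and assume that $\min(a,b)^2ab\ge X^{-3/7}$. Then*
$$|\{\gamma:\ |r-R|\le\delta,\ A\le a,\ B\le b\}|\ll Xab\delta+X^{2/3}(ab)^{1/3}.$$

*Proof.* Put $Q_1=\lfloor1/a\rfloor$, $Q_2=\lfloor1/b\rfloor$ and $Q=Q_1+Q_2$. The hypothesis gives
$$Q\le2X^{1/7},\qquad Q^2R\ll X^{1/2}ab,\qquad Xa^2b^2\ge X^{4/7}.\tag{3.1}$$
Let
$$\chi=\mathcal F_{Q_1}(\theta_1+\theta_2-\pi)\,\mathcal F_{Q_2}(\theta_1-\theta_2-\pi),\qquad\mathcal F_n(x)=\left(\frac{\sin(nx/2)}{n\sin(x/2)}\right)^2.$$
This is a nonnegative trigonometric polynomial of degree at most $Q$ in each angle, and the absolute values of its coefficients have sum at most $1$. We have $\chi\gg1$ when $A\le a$ and $B\le b$. Moreover
$$\chi\ll(1+A/a)^{-2}(1+B/b)^{-2}.$$
This majorant has integral $O(ab)$ over the torus, and it varies by a bounded factor on any square of side $1/Q$. Hence Lemma 6.2 gives
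$$\sum_{|r-R|\le1}\chi\ll Xab.\tag{3.2}$$

Let $T=\min\left(\delta^{-1},(Xa^2b^2)^{1/3}\right)\ge2$. Put $\varphi_1(x)=\omega(Tx)$, where $\omega\ge0$ is a fixed smooth function supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. The finitely many distinct functions $e^{\pm(s_j-1/2)x}$ with $s_j>\frac12$ are linearly independent. So there is a linear combination $\varphi_0$ of fixed smooth functions supported in $[-1,1]$, with coefficients $O(1/T)$, such that $\varphi=\varphi_1-\varphi_0$ is orthogonal to all of them.

The number to be estimated is
$$\ll X^{1/2}\sum_\gamma\chi\,\frac{\varphi_1(r-R)}{\sqrt{\sinh r}}.$$
Write $\varphi_1=\varphi_0+\varphi$. By (3.2) the contribution of $\varphi_0$ is $O(Xab/T)$. Expanding $\chi$ and applying Lemma 6.1, we see that the contribution of $\varphi$ is $O(X^{1/2}T^{1/2}+X^{1/2}Q^2R/T)$. By (3.1) the total is $O(Xab/T+X^{1/2}T^{1/2})$, and our choice of $T$ gives the lemma. ∎

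**LEMMA 3.2.** *Let $0<\delta\le X^{-1/4}$ and $v>0$, and put*
$$Z(v):=Xv\delta+X^{2/3}v^{1/3}+X^{13/21}.$$
*Among the $\gamma$ with $|r-R|\le\delta$ there are*

*(i) $O(Z(v))$ elements with $AB\le vC^{1/2}$,*

*(ii) $O(Z(v)\log X)$ elements with $AB\le v$.*

*Proof.* Both counts increase with $v$ and are constant for $v\ge1$, and $Z(X^{-1/7})\ll X^{13/21}$. So we may assume $X^{-1/7}\le v\le1$. By symmetry it is enough to count the elements with $A\le B=C$.

(i) For the elements with $B\le v^{2/3}$ use Lemma 3.1 with $a=b=v^{2/3}$. Divide the others into ranges $b/2<B\le b$ with $b=2^{-l}\ge v^{2/3}$, and take $a=\min(b,2vb^{-1/2})$. In every case $a^3b\ge v^3\ge X^{-3/7}$ and $ab\le2vb^{1/2}$. Summing the resulting geometric series proves (i).

(ii) Use $a=b=v^{1/2}$ for $B\le v^{1/2}$, and $a=\min(b,2v/b)$ in the remaining dyadic ranges. Again $a^3b\ge v^3$. Now $ab\le2v$, and there are $O(\log X)$ ranges. ∎

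**LEMMA 3.3.** *Let $\Gamma$ and $f$ be as in Theorem 1.3 (i). Then for $U\ge1$*
$$\sum_{U\le t_j\le2U}|(fu_j,u_j)|^2\ll U^{1+\epsilon}.$$

*Proof.* We may assume that $\epsilon$ is small and $U$ is large. Since $u_j$ is an eigenfunction of the self-adjoint operator $S_\varpi$, it is orthogonal to
$$(p+1)\left(S_\varpi(fS_\varpi u_j)-fS_\varpi^2u_j\right)=\frac1{p+1}\sum_{\alpha_1,\alpha_2}\big(f(\alpha_1z)-f(z)\big)u_j(\alpha_2\alpha_1z).$$
The nonprimitive products contribute $(S_\varpi f-f)u_j$. For a primitive product $\beta=\alpha_2\alpha_1$ put $c_\beta(z)=(f(\alpha_1z)-f(z))/(p+1)$.

Let $P=U^{1-\epsilon}$. The number $n_P$ of our primes with $P\le p\le2P$ is $\gg P/\log P$. Let $S$ be the mean of the corresponding operators $S_\varpi$, and put
$$W\phi(z)=\frac1{n_P}\sum_\beta c_\beta(z)\phi(\beta z),$$
where $\beta$ runs over the primitive products for all these primes. We have shown that
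$$((f-Sf)u_j,u_j)=(Wu_j,u_j).$$

Let $k$ and $h$ be as in Lemma 5.2, with $n>4/\epsilon$. Fix a smooth compactly supported $\psi\ge0$ with $\psi=1$ on $F$. Up to a constant factor, the $u_j$ are part of an orthonormal eigenbasis for $\Lambda$. Since $h\ge0$ on the spectrum, Cauchy's inequality and the spectral expansion for $\Lambda$ give
$$\sum_{U\le t_j\le2U}|((f-Sf)u_j,u_j)|^2\ll\frac1{n_P^2}\sum_{\beta,\beta'}\sum_{\gamma\in\Lambda}\int_H\psi\,c_\beta\overline{c_{\beta'}}\;k\big(u(z,\xi z)\big)\,d\mu_z.\tag{3.3}$$
Here $\xi=\bar\beta\gamma\beta'$, with $\bar\beta$ the quaternion conjugate. If $\beta,\beta'$ belong to the primes $\varpi,\varpi'$, then $\xi$ lies in $1+q\mathcal O$ and has reduced norm $(\varpi\varpi')^2$.

Suppose first that $\xi\in\mathbf F$. Then $\xi=\varpi\varpi'$, so $\varpi\gamma\beta'=\varpi'\beta$. Primitivity forces $\varpi=\varpi'$, and then $\beta=\beta'$ and $\gamma=1$. Since $c_\beta\ll1/P$, these terms contribute $O(U^2/n_P)$ to (3.3).

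Suppose now that $\xi\notin\mathbf F$, and put $x=\operatorname{tr}\xi/(2\varpi\varpi')$. We have $x\ne\pm1$, because otherwise $\xi\mp\varpi\varpi'$ would be a nonzero nilpotent element of a division algebra. Thus $2\varpi\varpi'(x\mp1)$ is a nonzero algebraic integer. At the ramified real places the conjugates of $x$ lie in $[-1,1]$. Taking norms, we get $|x\mp1|\gg P^{-2}$ at the split place, and therefore
$$|x^2-1|\gg P^{-2}.$$

If $\xi$ is hyperbolic, then $u(z,\xi z)\ge x^2-1>U^{-2}$, and the integral vanishes. If $\xi$ is elliptic, the integral is $O(U^2(P/U)^{2n})$ by Lemma 5.2. Indeed, the covariant derivatives of $c_\beta$ are bounded uniformly in $\beta$, since $\alpha_1$ is an isometry.

There are $O(P^6)$ pairs $\beta,\beta'$. As $\Lambda$ is cocompact, only $O(1)$ elements $\gamma$ contribute for each pair. So the terms with $\xi\notin\mathbf F$ contribute $O(U^{8-2n\epsilon})=O(1)$, and
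$$\sum_{U\le t_j\le2U}|((f-Sf)u_j,u_j)|^2\ll U^{1+2\epsilon}.\tag{3.4}$$

The constant in (3.4) depends on $f$ only through its $C^{2n}$-norm, which $S$ does not increase. Hence (3.4) also holds for $S^lf$ in place of $f$. Now write
$$f=\sum_{l=0}^7(1-S)S^lf+S^8f.$$
By (2.8) and (2.1),
$$|((S^8f)u_j,u_j)|\le\|S^8f\|_2\|u_j\|_\infty\ll P^{-2}U.$$
There are $O(U^2)$ indices $j$, so the last term contributes $O(U^{4\epsilon})$. Renaming $\epsilon$ completes the proof. ∎

## 4. Proof of the theorems

**Proof of Theorem 1.1.** For $L<X^{-1/3}$ the assertion follows from Selberg's bound, so assume $L\ge X^{-1/3}$. Put
$$T=\max\left(X^{1/4},X^{1/5}L^{-2/5}\right),\qquad v_0=\max\left((TL)^{-1},X^{-1/7}\right).$$
Then $T^{-2/3}\le v_0\le1$. By (2.5),
$$N^*-M\ll X^{5/8}+X^{3/5}L^{-1/5}$$
at every point of the arcs. It remains to average $N-N^*$. We have
$$N-N^*=\sum_\gamma\Phi\big(T(r-R)\big),\qquad\Phi(x)=\mathbf 1_{x\le0}-\int_x^\infty\eta(\xi)\,d\xi.$$
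The function $\Phi$ is bounded, supported in $[-1,1]$, and odd away from $0$. Hence its primitive $\Phi_1(x)=\int_{-\infty}^x\Phi$ is also supported in $[-1,1]$.

Fix a $\gamma$ for which $|r-R|\le1/T$ somewhere on $[0,L]$. Using the tangent vectors $z'(\tau)$ and $w'(\tau)$, regard $r,\theta_1,\theta_2,A,B,C$ as functions of $\tau$. The first variation formula gives
$$r'=-\cos\theta_1-\cos\theta_2.$$
In particular $r\ge1$ on all of $[0,L]$.

The unit vector at one end of a segment of length $r$, pointing to the other end, has covariant derivatives of size at most $\coth r$ and $1/\sinh r$ with respect to the two ends. Together with the curvature bound this gives $\theta_1',\theta_2'\ll1$. So $C$ is a Lipschitz function with $C'\ll1$, and by (2.6)
$$|r'|=2AB,\qquad r''\ll C.\tag{4.1}$$

Put
$$D=\frac CT+v_0^2,\qquad g=\frac{r'}{r'^2+D}.$$
Then almost everywhere
$$\Phi\big(T(r-R)\big)=\Phi\big(T(r-R)\big)\frac D{r'^2+D}+\frac gT\,\frac d{d\tau}\Phi_1\big(T(r-R)\big).\tag{4.2}$$
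We have $C\le TD$, $D'\ll1/T$ and $D^{3/2}\ge T^{-2}$. Therefore (4.1) gives
$$g'\ll\frac{C+T^{-1}D^{-1/2}}{r'^2+D}\ll\frac{TD}{r'^2+D}.$$
We also have
$$\frac D{r'^2+D}\ll\min\left(1,\frac C{TA^2B^2}\right)+\min\left(1,\frac{v_0}{AB}\right),\qquad\frac{|g|}{TL}\ll\min\left(1,\frac{v_0}{AB}\right),$$
where each minimum is read as $1$ if $AB=0$.

Integrate (4.2) over $[0,L]$, integrate the second term by parts, and sum over $\gamma$. Including the boundary terms, we obtain
$$\frac1L\int_0^L(N-N^*)\,d\tau\ll\sup_{0\le\tau\le L}(\Sigma_1+\Sigma_2),$$
where
$$\Sigma_1=\sum_{|r-R|\le1/T}\min\left(1,\frac C{TA^2B^2}\right),\qquad\Sigma_2=\sum_{|r-R|\le1/T}\min\left(1,\frac{v_0}{AB}\right).$$

We apply Lemma 3.2 with $\delta=1/T$. Part (i) gives
$$\Sigma_1\ll\sum_{l\ge0}4^{-l}Z(2^lT^{-1/2})\ll XT^{-3/2}+X^{2/3}T^{-1/6}+X^{13/21}\ll X^{5/8}.$$
Part (ii) gives
$$\Sigma_2\ll\log X\sum_{1\le2^l\le2/v_0}2^{-l}Z(2^lv_0)\ll\left(\frac X{T^2L}+\frac{X^{2/3}}{(TL)^{1/3}}+X^{13/21}\right)\log^2X.$$
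Since $T\ge X^{1/5}L^{-2/5}$, each of the first two terms in the bracket is at most $X^{3/5}L^{-1/5}$. As $13/21<5/8$, the theorem follows. ∎

**Proof of Corollary 1.2.** Horizontal lines have geodesic curvature $1$ and length element $dx/y$, and $d\mu=(dx/y)(dy/y)$. By Theorem 1.1, the integral of $\mathcal E(z,z,X)$ over a horizontal segment of length $O(L)$ in a fixed compact set is
$$\ll LX^{5/8}+L^{4/5}X^{3/5}\log^2X.$$
Integration in $y$ proves the statement about discs. For the first statement take $L=1$, insert $f$ by partial integration in $x$, and then integrate in $y$. ∎

**Proof of Theorem 1.3.** (i) Take $T=X$. By Lemma 3.3 and Cauchy's inequality,
$$\sum_{U\le t_j\le2U}|(fu_j,u_j)|\ll U^{3/2+\epsilon}.$$
With (2.3) and (2.4) this gives $\int_Ff\cdot(N^*-M)\,d\mu\ll X^{1/2+\epsilon}$.

Next, $|N-N^*|$ is at most the number of $\gamma$ with $|\rho(z,\gamma z)-R|\le1/T$. Only $O(X)$ elements $\gamma$ satisfy this for some $z\in F$. For each of them, $u(z,\gamma z)$ is a constant multiple of $\cosh^2d$ or of $\sinh^2d$, where $d$ is the distance from $z$ to the axis or to the fixed point of $\gamma$.

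The condition confines $\log u(z,\gamma z)$ to an interval of length $O(1/T)$, and hence $d$ to an interval of length $O(T^{-1/2})$. So it holds on a subset of $F$ of measure $O(T^{-1/2})$. Thus $\int_F|N-N^*|\,d\mu\ll XT^{-1/2}=X^{1/2}$, which proves (i).

(ii) By (i) we may take $f=1$. Let $T=X^{5/12}$, and integrate (2.4) over the diagonal. By (2.3) the terms with $t_j>X^{4/9}$ contribute $O(X^{1/2})$. The terms with $t_j<1$ contribute $O(X^{1/2}\log X)$. To the others we apply (2.2), partial summation, and Lemma 6.3 with $Y=e^{R+\xi/T}$. We get
$$\int_F(N^*-M)\,d\mu\ll X^{7/12+\epsilon}.$$
Finally, $N$ lies between the two functions $N^*$ formed with $R-1/T$ and $R+1/T$ in place of $R$. Their main terms differ from $M$ by $O(X/T)=O(X^{7/12})$. ∎

## 5. Lemmas on special functions

Let $\Pi$ be an irreducible unitary representation of $G$. Write its Casimir eigenvalue, normalized like $\Delta$, as $s(s-1)$ with $s=\frac12+it$. The nontempered representations are the trivial one and the complementary series. They have a vector of weight $0$, and for them we take $\frac12<s\le1$.

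**LEMMA 5.1.** *Let $1\le Q\le X^{1/4}$, and let $v_m,v_n$ be unit vectors of $\Pi$ of weights $m,n$, with $|m|,|n|\le Q$. For a smooth $\varphi$ supported in $[-1,1]$ put*
$$y(r)=\sqrt{\sinh r}\,\langle\Pi(\mathbf a(r))v_n,v_m\rangle,\qquad J_\Pi=\int\varphi(r-R)y(r)\,dr.$$

*(i) If $\Pi$ is tempered, then $J_\Pi\ll R\|\varphi\|_1$.*

*(ii) If $t\ge1$, then $J_\Pi\ll t^{-1/2}\min\left(\|\varphi\|_1,\ t^{-2}(\|\varphi\|_1+\|\varphi''\|_1)\right)$.*

*(iii) If $\frac12<s\le1$ and $\int\varphi(x)e^{\pm(s-1/2)x}dx=0$, then $J_\Pi\ll\|\varphi\|_1$.*

*Proof.* For tempered $\Pi$ the matrix coefficient is bounded by Harish-Chandra's function [C-H-H], which is $O((1+r)e^{-r/2})$. This proves (i).

In Cartan coordinates the Casimir equation reads (see [Ba])
$$y''+(t^2+V)y=0,\qquad V(r)=\frac{\frac14-m^2-n^2+2mn\cosh r}{\sinh^2r}.\tag{5.1}$$
For $r\ge1$ we have $V\ll Q^2e^{-r}$.

For (ii) we may assume by symmetry that $m\ge n$. The raising operators show that, up to a constant of modulus $1$, the leading term of the matrix coefficient at $r=0$ is
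$$\frac{\Gamma(s+m)}{\Gamma(s+n)}\frac{(r/2)^{m-n}}{(m-n)!}.$$
Solving (5.1) with $x=\tanh^2(r/2)$, we find that the coefficient is
$$\frac{\Gamma(s+m)}{\Gamma(s+n)\,(m-n)!}\,x^{(m-n)/2}(1-x)^s\,{}_2F_1(s+m,s-n;m-n+1;x).$$
By Gauss's connection formula at $x=1$, the leading coefficients of $(1-x)^s$ and $(1-x)^{1-s}$ are
$$\frac{\Gamma(s+m)\Gamma(1-2s)}{\Gamma(s+n)\Gamma(1-s-n)\Gamma(1-s+m)}\quad\text{and}\quad\frac{\Gamma(2s-1)}{\Gamma(s+n)\Gamma(s-n)}.$$
Since $1-s=\bar s$, both have modulus $\pi^{-1}|\Gamma(2it)|\cosh\pi t\ll t^{-1/2}$, independently of $m$ and $n$.

Consequently $I(r)=t^2|y|^2+|y'|^2$ tends to a limit which is $O(t)$ as $r\to\infty$. By (5.1) we have $|I'|\le|V|I/t$, and $\int_{R-1}^\infty|V|\ll1$. Gronwall's inequality gives $y(r)\ll t^{-1/2}$ for $r\ge R-1$. This proves the first bound in (ii). The second follows from
$$J_\Pi=-t^{-2}\int\big(\varphi''(r-R)+V(r)\varphi(r-R)\big)y(r)\,dr.$$

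For (iii) let $\sigma=s-\frac12$ and
$$\psi(x)=\int_{-\infty}^x\frac{\sinh\sigma(x-x')}\sigma\,\varphi(x')\,dx'.$$
By hypothesis $\psi$ is supported in $[-1,1]$. Also $\psi\ll\|\varphi\|_1$ and $\psi''-\sigma^2\psi=\varphi$. Using (5.1) and the trivial bound $y\ll X^{1/2}$, we get
$$J_\Pi=-\int\psi(r-R)V(r)y(r)\,dr\ll Q^2X^{-1/2}\|\varphi\|_1\le\|\varphi\|_1.\qquad∎$$

**LEMMA 5.2.** *Fix an integer $n\ge1$, and let $U\ge2$. There is a smooth function $k\ll U^2$ on $[0,\infty)$, supported in $[0,U^{-2}]$, with the following properties.*

*(i) The Selberg transform $h$ of $k(u(z,w))$ is nonnegative when $\frac14+t^2\ge0$, and $h\gg1$ on $[U,2U]$.*

*(ii) Let $\xi\in G$ be elliptic with trace $\pm2x$, and suppose that $\sigma=\sqrt{1-x^2}\ge1/U$. If $b$ and its covariant derivatives up to order $2n$ are $O(1)$, then*
$$\int_Hb(z)k(u(z,\xi z))\,d\mu_z\ll U^2(\sigma U)^{-2n}.$$

*Proof.* Let $k_0\ge0$ be a smooth radial bump of mass $1$ and radius $c/U$, with derivatives of order $l$ of size $O(U^{2+l})$. Its transform $h_0$ is real when $\frac14+t^2\ge0$. If the constant $c$ is small, then $h_0\ge\frac12$ on $[0,2U]$. Put
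$$k=U^{-2n}\prod_{l=0}^{n-1}\big(l(l+1)-\Delta\big)(k_0*k_0),$$
so that
$$h(t)=U^{-2n}h_0(t)^2\prod_{l=0}^{n-1}\left(l(l+1)+\tfrac14+t^2\right).$$
The size and support conditions and part (i) are clear.

The Legendre polynomial $P_l(1+2u)$ is a radial eigenfunction of $\Delta$ with eigenvalue $l(l+1)$. By Green's formula $k$ is orthogonal to it for $l<n$. Hence
$$\int_0^\infty k(u)u^l\,du=0\qquad(0\le l<n).\tag{5.2}$$

For (ii) use polar coordinates about the fixed point $z_0$ of $\xi$, and put $v=\sinh^2\rho(z,z_0)$. Then $u(z,\xi z)=\sigma^2v$. If $b_0(v)$ is the mean of $b$ on the corresponding circle, the integral equals
$$\pi\int_0^{(\sigma U)^{-2}}k(\sigma^2v)\frac{b_0(v)}{\sqrt{1+v}}\,dv.$$
The odd terms of the Taylor expansion of $b$ at $z_0$ have mean zero on circles. So $b_0(v)/\sqrt{1+v}$ is a polynomial in $v$ of degree less than $n$, plus $O(v^n)$. Now (5.2) gives (ii). ∎

## 6. Lemmas on automorphic functions

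In Lemmas 6.1 and 6.2 the group $\Gamma$ is arbitrary, and $r,\theta_1,\theta_2$ are as in Section 2.

**LEMMA 6.1.** *Let $T\ge2$, $1\le Q\le X^{1/4}$ and $|m|,|n|\le Q$. Let $\varphi$ be smooth and supported in $[-1,1]$, with $\|\varphi\|_1\ll1/T$ and $\|\varphi''\|_1\ll T$. Assume that $\int\varphi(x)e^{\pm(s_j-1/2)x}dx=0$ whenever $s_j>\frac12$. Then*
$$\sum_\gamma e^{i(m\theta_1+n\theta_2)}\frac{\varphi(r-R)}{\sqrt{\sinh r}}\ll T^{1/2}+\frac{Q^2R}T.$$

*Proof.* By (2.7), the sum is the value at $(g_1,g_2)$ of the kernel of a convolution operator on $L^2(\Gamma\backslash G)$, given by a smooth compactly supported function. In an irreducible representation $\Pi$ this operator annihilates all weights except $n$. It maps $v_n$ to $cJ_\Pi v_{-m}$, where $J_\Pi$ is formed with the weights $-m,n$, and $|c|$ depends only on the Haar measure.

By the spectral decomposition of $L^2(\Gamma\backslash G)$ (see [Bo]), the sum is therefore
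$$\ll\int|J_\Pi|\,|\phi_{\Pi,-m}(g_1)|\,|\phi_{\Pi,n}(g_2)|\,d\Pi.\tag{6.1}$$
Here $d\Pi$ stands for the sum over the discrete constituents together with the Eisenstein integrals, and $\phi_{\Pi,l}$ is the automorphic form attached to a unit vector of weight $l$.

We claim that for $|l|\le Q\le U$ and $gi\in\Omega$,
$$\int_{|t|\le U}|\phi_{\Pi,l}(g)|^2\,d\Pi\ll U^2.\tag{6.2}$$
By duality it suffices to show that $|\phi(g)|\ll U\|\phi\|_2$ whenever $\phi$ has weight $l$ and spectral support in $|t|\le U$.

The formulas for the raising and lowering operators show that a Lie derivative of $\phi$ of order $\nu\le2$ is a sum of $O(1)$ functions of pure weight, each of norm $O(U^\nu\|\phi\|_2)$. The modulus of a function of pure weight is a function on $\Gamma\backslash H$. Restrict $\phi$ to the upper triangular subgroup, identified with $H$. On a fixed neighbourhood of $\Omega$ we obtain a function $\psi$ whose derivatives of order $\nu\le2$ have $L^2$-norm $O(U^\nu\|\phi\|_2)$. The Sobolev inequality on a disc of radius $\asymp1/U$ gives
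$$|\phi(g)|=|\psi(gi)|\ll U\|\psi\|_2+U^{-1}\|\nabla^2\psi\|_2\ll U\|\phi\|_2,$$
which proves (6.2).

The range $|t|\le Q$ contains all nontempered representations, and all discrete series that occur in (6.1). The nontempered ones correspond to the $s_j>\frac12$. By Lemma 5.1 (i) and (iii), Cauchy's inequality and (6.2), this range contributes $O(Q^2R/T)$. By Lemma 5.1 (ii), a range $U<t\le2U$ with $U\ge Q$ contributes
$$\ll U^{3/2}\min(T^{-1},TU^{-2}).$$
The sum of these terms over dyadic $U$ is $O(T^{1/2})$. ∎

**LEMMA 6.2.** *Let $1\le Q\le2X^{1/7}$, and let $I_1,I_2$ be intervals of length $1/Q$. Then*
$$|\{\gamma:\ |r-R|\le1,\ \theta_1\in I_1,\ \theta_2\in I_2\}|\ll X/Q^2.$$

*Proof.* Let $z_1$ be the point at distance $\log Q$ from $z$ in a direction belonging to $I_1$. Define $w_1$ in the same way from $w$ and $I_2$. For each $\gamma$ counted, the two points of the segment $[z,\gamma w]$ at distance $\log Q$ from its ends are within distance $1$ of $z_1$ and of $\gamma w_1$, respectively. Hence $\rho(z_1,\gamma w_1)\le R-2\log Q+3$. So the number in question is at most $N(z_1,w_1,Y)$ for some $Y\asymp X/Q^2$.

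We have $y_\Gamma(z_1),y_\Gamma(w_1)\ll Q$. For $s_j>\frac12$ the Fourier expansions at the cusps give $u_j(z_1),u_j(w_1)\ll Q^{1-s_j}$. Majorize $N(z_1,w_1,Y)$ by the smoothed count with $T=1$ and the radius increased by $1$. The spectral expansion, (2.1) and (2.3) give
$$N(z_1,w_1,Y)\ll\sum_{s_j>1/2}Y^{s_j}Q^{2-2s_j}+QY^{1/2}\log Y.$$
This is $O(Y)$, because $Q^5\ll Y$. ∎

**LEMMA 6.3.** *Let $\Gamma$ be a cocompact congruence group over $\mathbf Q$. For large $Y$ and $1\le U\le Y^{9/20}$ we have*
$$\sum_{0\le t_j\le U}Y^{it_j}\ll U^{3/2}Y^{1/12+\epsilon}.$$

*Proof.* For $U\le Y^{1/6}$ the trivial bound $O(U^2)$ suffices. For $U\ge Y^{1/6}$ it is enough to prove the bound $O(U^{5/4}Y^{1/8+\epsilon})$.

Let $\Psi_\Gamma(x)$ be the sum of $\log N(\gamma_0)$ over the hyperbolic conjugacy classes $[\gamma]$ of norm $N(\gamma)\le x$, where $\gamma_0$ is the primitive element belonging to $\gamma$. We use three results of Acosta Reche.

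**(a)** There are finitely many congruence subgroups $\Gamma_l\subseteq SL(2,\mathbf Z)$, congruence characters $\chi_l$ and constants $c_l$ such that
$$\Psi_\Gamma(x)=\sum_lc_l\Psi_{\Gamma_l}(x;\chi_l)+O(x^{1/2+\epsilon}),$$
where $\Psi_{\Gamma_l}(x;\chi_l)$ is the corresponding sum twisted by $\chi_l$. This is [A2], Theorem 1.2, after writing a class function as a combination of induced characters as in [A1], Section 2.

**(b)** Let $t$ run over the real cuspidal spectral parameters of $(\Gamma_l,\chi_l)$. For $1\le V\le x^{1/2}\log^{-2}x$,
$$\Psi_{\Gamma_l}(x;\chi_l)=\mathbf 1_{\chi_l=1}\,x+\sum_{0\le t\le V}\sum_\pm\frac{x^{1/2\pm it}}{1/2\pm it}+O\left(\frac{x\log^2x}V+x^{1/2+7/64}\right).$$

**(c)** For the same parameters and $100\le U\le Y^{1/2}$,
$$\sum_{0\le t\le U}Y^{it}\ll U^{5/4}Y^{1/8+\epsilon}.$$

Statements (b) and (c) are Lemma 5.2 and Theorem 1.7 of [A1], in the form given in Section 3 of [A3]. The prime geodesic theorem shows that $\sum_lc_l\mathbf 1_{\chi_l=1}=1$.

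Fix a smooth $g_0$ supported in $[-1,1]$ with $g_0(0)=1$, and put
$$g_1(v)=\frac{g_0(v-\log Y)}{2\pi}\int_0^Ue^{-i\tau(v-\log Y)}d\tau,\qquad h(t)=\int g_1(|v|)e^{itv}dv.$$
Then $\|g_1\|_1\ll\log Y$ and $\|g_1'\|_1\ll U\log Y$. For $t\ge0$ we have
$$h(t)=Y^{it}\mathbf 1_{t\le U}+O\big((1+t)^{-3}+(1+|t-U|)^{-3}\big).\tag{6.3}$$

Apply the Selberg trace formula for $\Gamma$ to $h$. Since $g_1$ is supported near $\log Y$, the identity and elliptic terms are $O(Y^{-1/2}U\log Y)=O(1)$. So
$$\sum_jh(t_j)=\int g_1(\log x)x^{-1/2}\,d\Psi_\Gamma(x)+O(1).$$
Insert (a) and (b) with $V=Y^{1/2}\log^{-3}Y$, and integrate the error term by parts. The term $x$ gives $h(i/2)+O(1)$, which cancels the contribution of the constant eigenfunction. By [J-L] and Selberg's $3/16$ theorem, the other real $s_j$ are at most $3/4$, so they contribute $O(Y^{1/4}\log Y)$. Thus
$$\sum_{t_j\ge0}h(t_j)=\sum_lc_l\sum_{0\le t\le V}h(t)+O\big((UY^{7/64}+Y^{1/4})\log Y\big).$$
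Each of these spectra has $O(\nu+1)$ points in an interval $[\nu,\nu+1]$. Hence by (6.3) we may replace $h(t)$ by $Y^{it}\mathbf 1_{t\le U}$ on both sides, at a cost of $O(U)$. Now (c) gives the required bound. ∎
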